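\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bL}{\mathbf L}
\newcommand{\wK}{\widetilde K}
\newcommand{\wH}{\widetilde H}
\newcommand{\wKO}{\widetilde{KO}}

\newtheorem*{theoremsn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Operator K-Theory and Surgery Groups of Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Braid Group, Reduced Group $C^*$-Algebra, Baum--Connes
Conjecture, Surgery Group, Configuration Space}
\subjclass{20F36, 46L80, 19K35, 19G24, 55R80}

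\begin{abstract}
We compute the $K$-theory of the reduced $C^*$-algebra of Artin's braid
group $B_n$ for every $n$, torsion included. Every finite cyclic group
occurs as a summand for large $n$. We also compute the surgery groups of
$B_n$, and extend both calculations to braid groups of punctured planes.
\end{abstract}

\maketitle

\section{Introduction}

For a torsion-free discrete group $\Gamma$, the Baum--Connes conjecture
identifies the $K$-theory of the reduced $C^*$-algebra $C^*_r(\Gamma)$
with the $K$-homology of $B\Gamma$. The Farrell--Jones conjecture gives a
similar description of the surgery groups $L_*(\Z\Gamma)$. (Both are
recalled in the Appendix.) Once these conjectures are known for a group,
there remains the problem of finding the abelian groups that they
describe.

For Artin's braid group $B_n$, the first conjecture was proved by Schick
\cite{Sc}, and the second by Juan-Pineda and S\'anchez Salda\~na
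\cite{JS}, following work of Farrell and Roushon \cite{FR}. Explicit
answers are known for the pure braid groups $P_n$. Azzali, Browne, Gomez
Aparicio, Ruth and Wang computed $K_*(C^*_r(P_n))$ in \cite{ABG}, and
Roushon computed $L_*(\Z P_n)$ in \cite{Ro}. These calculations benefit
from the fact that the homology of $P_n$ is torsion-free. For the full
braid groups, $K_*(C^*_r(B_n))$ is determined in \cite{ABG} for $n=3$,
and only modulo torsion in general. Li, Omland and Spielberg \cite{LOS}
treated $n=4$, where a summand $\Z/2$ appears in $K_0$. In this paper we
determine these groups for all $n$.

\begin{theoremsn}{\rm\textbf{\ref{main}.}}
Let $n\ge 2$ and $m=\lfloor n/2\rfloor$. Then
\[
K_0(C^*_r(B_n))\cong \Z\oplus\bigoplus_{k=2}^{m}\Z/k,
\qquad
K_1(C^*_r(B_n))\cong \Z\oplus\bigoplus_{k=2}^{m-1}\Z/k .
\]
\end{theoremsn}

The answer is quite unlike the homology of $B_n$. The torsion in
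$H_*(B_n;\Z)$ has square-free exponent, and its number of cyclic summands
grows faster than any power of $n$. In $K$-theory most of these summands
cancel, and the survivors assemble into cyclic groups of every order.

The surgery groups follow the $K$-theory at odd primes and the homology at
the prime $2$. Write $k'$ for the largest odd divisor of $k$. Define
integers $t_i(n)$ by
\begin{equation}\label{tdef}
(1+z)\sum_i t_i(n)z^i=\sum_{k=2}^{\lfloor n/2\rfloor}\ \sum_{\lambda}
z^{2k-\ell(\lambda)},
\end{equation}
where $\lambda$ runs over the partitions of $k$ into powers of $2$ and
$\ell(\lambda)$ is the number of parts. Let $r_j(n)$ be the sum of the
$t_i(n)$ with $i\not\equiv j-1\pmod 4$.

\begin{theoremsn}{\rm\textbf{\ref{surgery}.}}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. For every decoration,
\[
L_j(\Z B_n)\cong
\begin{cases}
\Z\oplus(\Z/2)^{r_0(n)}\oplus\bigoplus_{k=2}^{m}\Z/k', & j\equiv0\pmod 4,\\[2pt]
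\Z\oplus(\Z/2)^{r_1(n)}\oplus\bigoplus_{k=2}^{m-1}\Z/k', & j\equiv1\pmod 4,\\[2pt]
(\Z/2)^{r_j(n)+1}, & j\equiv2,3\pmod 4.
\end{cases}
\]
\end{theoremsn}

\noindent We obtain the corresponding results for braid groups of
punctured planes, a family which includes the Artin groups of types
$\mathsf B_n$ and $\widetilde{\mathsf C}_n$.

The topological input is classical. The space $BB_n$ splits stably into
summands of $\Omega^2S^3$ \cite{BP,CCMM}, whose homology was computed by
F.~Cohen \cite{CLM}. Lemma \ref{margolis} below is the height one case of
the calculation behind the Morava $K$-theory of $\Omega^2S^3$, due to
Yamaguchi \cite{Ya}; see also Ravenel \cite{Ra}. Closely related $p$-local
information is contained in Mahowald's work on the connective $K$-theory
of Brown--Gitler spectra \cite{Ma}, and in Langsetmo's work on loop spaces
of spheres \cite{La}. We do not use these last two papers. Instead we show
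that each stable summand has at most one cyclic factor at each prime, and
we find its order by a counting argument. This treats all primes at once,
and no extension problem has to be solved.

In section 2 we pass from $C^*$-algebras to configuration spaces. Section
3 studies the stable summands of these spaces, and section 4 contains the
$K$-theory calculation. We compute the surgery groups in section 5 and
turn to punctured planes in section 6. The appendix states the two
conjectures in the form that we use.

\section{The Baum--Connes conjecture for braid groups}

For a surface $M$, let $F(M,n)$ be the space of ordered $n$-tuples of
distinct points of $M$, and let $C_n(M)=F(M,n)/\Sigma_n$. We abbreviate
$C_n(\C)$ to $C_n$. Thus $P_n=\pi_1F(\C,n)$ and $B_n=\pi_1C_n$. These
spaces are aspherical \cite{FN} and have the homotopy type of finite
complexes. Forgetting a point gives the exact sequence
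\begin{equation}\label{fn}
1\to F_n\to P_{n+1}\to P_n\to 1,
\end{equation}
where $F_n$ is free of rank $n$.

We write BCC for the Baum--Connes conjecture with coefficients. Schick's
theorem \cite{Sc} says that $B_n$ satisfies BCC. We include a short proof.
It uses the wreath product method of Farrell and Roushon \cite{FR}, in the
inductive form that Berkove, Juan-Pineda and Lu \cite{BJL} applied to the
Farrell--Jones conjecture. All groups here are countable and discrete.

\begin{theorem}\label{hk}\cite{HK}
Groups with the Haagerup property satisfy BCC.
\end{theorem}

Free groups have the Haagerup property, and this property is preserved by
finite products and by passage to overgroups of finite index \cite{CCJ}.

\begin{theorem}\label{perm}\cite{CE,OO}
BCC passes to subgroups. If $q:\Gamma\to G$ is an epimorphism, and BCC
holds for $G$ and for $q^{-1}(S)$ for every finite subgroup $S$ of $G$,
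then BCC holds for $\Gamma$.
\end{theorem}

\begin{theorem}\label{wreath}
For every finite group $A$ and every $n$, the wreath product
$P_n\wr A=P_n^{A}\rtimes A$ satisfies BCC.
\end{theorem}

\begin{proof}
We induct on $n$. The group $P_1\wr A$ is finite. Sequence \eqref{fn}
gives an exact sequence
\[
1\to F_n^{A}\to P_{n+1}\wr A\stackrel{q}{\longrightarrow}P_n\wr A\to1.
\]
If $S\subseteq P_n\wr A$ is finite, then $q^{-1}(S)$ contains $F_n^A$ with
finite index. It therefore satisfies BCC by Theorem \ref{hk}, and Theorem
\ref{perm} gives the inductive step.
\end{proof}

\begin{corollary}\label{bc}
For every subgroup $\Gamma$ of $B_n$ we have
$K_*(C^*_r(\Gamma))\cong K_*(B\Gamma)$.
\end{corollary}

\begin{proof}
Since $B_n/P_n\cong\Sigma_n$, the Kaloujnine--Krasner theorem embeds $B_n$
in $P_n\wr\Sigma_n$. So $\Gamma$ satisfies BCC by Theorems \ref{perm} and
\ref{wreath}. It is torsion-free, because $C_n$ is a finite-dimensional
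aspherical space.
\end{proof}

\section{Stable summands}

\begin{definition}
For $k\ge0$, let $D_k=F(\C,k)_+\wedge_{\Sigma_k}(S^1)^{\wedge k}$. This is
the Thom space of the real permutation bundle over $C_k$, and it has the
homotopy type of a finite complex. In particular $D_0=S^0$ and
$D_1\simeq S^1$.
\end{definition}

We need two known theorems. In the first, part (1) is Snaith's splitting
\cite{Sn}. For part (2) see \cite{BP,CCMM}; the case of odd $n$ reduces to
the even case because $C_{2m}\to C_{2m+1}$ is a homology isomorphism
\cite{Ar}.

\begin{theorem}\label{split}
There are stable homotopy equivalences
\[
\text{\rm(1)}\quad (\Omega^2S^3)_+\simeq\bigvee_{k\ge0}D_k,
\qquad\qquad
\text{\rm(2)}\quad (C_n)_+\simeq\bigvee_{k=0}^{\lfloor n/2\rfloor}D_k .
\]
\end{theorem}

Fix a prime $p$. Let $\beta$ and $Q$ be the operations on mod $p$ homology
dual to the Milnor primitives $Q_0$ and $Q_1$. Thus $\beta$ is the
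Bockstein, and $Q$ lowers degree by $2p-1$. Both have square zero, and both
act as derivations on Pontryagin rings.

\begin{theorem}\label{homology}\cite[III]{CLM}, \cite{Ra,Ya}
The ring $H=H_*(\Omega^2S^3;\F_p)$ contains classes $u_i$ $(i\ge0)$ of
degree $2p^i-1$ and $v_i$ $(i\ge1)$ of degree $2p^i-2$ with the following
properties.
\begin{enumerate}
\item If $p$ is odd, $H=\Lambda(u_0,u_1,\dots)\otimes\F_p[v_1,v_2,\dots]$.
If $p=2$, then $H=\F_2[u_0,u_1,\dots]$ and $v_i=u_{i-1}^2$.
\item Give $u_i$ and $v_i$ weight $p^i$. Then the summand
$\wH_*(D_k;\F_p)$ of $H$ is spanned by the monomials of weight $k$.
\item For $i\ge1$, up to nonzero scalars, $\beta u_i=v_i$ and
$Qu_{i+1}=v_i^p$. Moreover
$\beta u_0=Qu_0=Qu_1=0$ and $\beta v_i=Qv_i=0$.
\end{enumerate}
\end{theorem}

The formulas for $Q$ come from the Nishida relations. For odd $p$, the
operation $Q$ is the commutator of $\beta$ and $P^1_*$, and one has
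$P^1_*u_i=0$, $P^1_*v_1=0$ and $P^1_*v_{i+1}=-v_i^p$. For $p=2$ it is the
commutator of $\beta$ and $Sq^2_*$, and $Sq^2_*u_i=0$.

For every prime, including $2$, the ring $H$ is a free module over
$R=\F_p[v_1,v_2,\dots]$ with basis the square-free monomials in the $u_i$.
Both $\beta$ and $Q$ are $R$-linear. This allows us to treat all primes
together.

\begin{lemma}\label{elementary}
Let $k\ge2$. The group $\wH_*(D_k;\Z)$ is finite, and its $p$-primary part
is annihilated by $p$.
\end{lemma}

\begin{proof}
As a complex, $(H,\beta)$ is the tensor product of the span of $1,u_0$
with the Koszul complex of the regular sequence $v_1,v_2,\dots$ in $R$.
Its homology is spanned by $1$ and $u_0$, which have weights $0$ and $1$.
Hence $\beta$ is exact on $\wH_*(D_k;\F_p)$. A summand $\Z$ of
$\wH_*(D_k;\Z)$, or a summand $\Z/p^a$ with $a\ge2$, would contribute to
the homology of $\beta$.
\end{proof}

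\begin{lemma}\label{margolis}
Let $k\ge2$. The homology of $\wH_*(D_k;\F_p)$ with respect to $Q$ has
dimension $2$ if $p$ divides $k(k-1)$, and vanishes otherwise. When $p$ is
odd, the degrees of a basis are congruent to $0$ and $1$ modulo $4$ if
$p\mid k$, and to $1$ and $2$ modulo $4$ if $p\mid k-1$.
\end{lemma}

\begin{proof}
The complex $(H,Q)$ is the tensor product of the span of
$1,u_0,u_1,u_0u_1$ with the Koszul complex of the regular sequence
$v_1^p,v_2^p,\dots$ in $R$. Its homology therefore has the basis
\[
u_0^{a}u_1^{b}\prod_{i\ge1}v_i^{d_i},\qquad a,b\in\{0,1\},\quad 0\le d_i<p .
\]
By the uniqueness of expansions in base $p$, each multiple $l\ge0$ of $p$
is the weight of exactly one such product of the $v_i$. Call it $w_l$. The
basis elements of weight $k$ are then
\[
w_k,\ \ u_1w_{k-p}\quad\text{if }p\mid k,
\qquad\qquad
u_0w_{k-1},\ \ u_0u_1w_{k-1-p}\quad\text{if }p\mid k-1,
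\]
and there are none in the remaining cases. For odd $p$, the degree of each
$v_i$ is divisible by $4$, and the degree of each $u_i$ is $1$ modulo $4$.
\end{proof}

Next we compare the sizes of the even and odd homology groups. Let $\nu_p$
denote the $p$-adic valuation.

\begin{lemma}\label{count}
For $k\ge2$,
\[
\prod_i\bigl|\wH_i(D_k;\Z)\bigr|^{(-1)^i}=\frac{k}{k-1}.
\]
\end{lemma}

\begin{proof}
Fix $p$, and let $f_k(z)$ be the Poincar\'e polynomial of
$\wH_*(D_k;\F_p)$. Let $a_i$ be the number of summands $\Z/p$ in
$\wH_i(D_k;\Z)$. Lemma \ref{elementary} and the universal coefficient
theorem give
\begin{equation}\label{uct}
f_k(z)=(1+z)\sum_i a_iz^i .
\end{equation}
The $p$-adic valuation of the product in the statement is therefore
\[
\sum_i(-1)^ia_i=\frac{df_k}{dz}(-1).
\]
By Theorem \ref{homology},
\[
\sum_{k\ge0}f_k(z)t^k=(1+tz)\prod_{q=p,p^2,\dots}g_q(t,z),
\qquad
g_q(t,z)=\frac{1+t^qz^{2q-1}}{1-t^qz^{2q-2}} .
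\]
This is an identity of power series in $t$ with coefficients in $\Z[z]$.
At $z=-1$ we have $g_q=1$ and
\[
\frac{\partial g_q}{\partial z}
=\frac{(2q-1)t^q}{1-t^q}-\frac{(2q-2)t^q}{1-t^q}
=\frac{t^q}{1-t^q}.
\]
Consequently
\[
\sum_{k\ge0}\frac{df_k}{dz}(-1)\,t^k
=t+(1-t)\sum_{q}\frac{t^q}{1-t^q}
=t+(1-t)\sum_{l\ge1}\nu_p(l)\,t^l .
\]
For $k\ge2$, the coefficient of $t^k$ is $\nu_p(k)-\nu_p(k-1)$. As $p$ was
arbitrary, the lemma follows.
\end{proof}

\section{Calculations}

The calculation has two steps. Lemma \ref{margolis} bounds the number of
cyclic summands in the $K$-homology of $D_k$, and Lemma \ref{count} then
determines their orders.

We recall some standard facts about the first Morava $K$-theory $K(1)$ at
$p$; see \cite{Wu}. Its coefficients are $\F_p[v^{\pm1}]$, with $v$ of
degree $2p-2$. The first possible differential in its Atiyah--Hirzebruch
spectral sequence is $d_{2p-1}$, and this is a unit multiple of $vQ$.
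Complex $K$-theory mod $p$ splits as
\begin{equation}\label{kmodp}
KU/p\simeq\bigvee_{i=0}^{p-2}\Sigma^{2i}K(1).
\end{equation}
In particular $KU/2\simeq K(1)$ when $p=2$. From now on $\Z/0$ means $\Z$.

\begin{theorem}\label{summand}
For every $k\ge1$,
\[
\wK_0(D_k)\cong\Z/k,\qquad \wK_1(D_k)\cong\Z/(k-1).
\]
\end{theorem}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. Consider the Atiyah--Hirzebruch
spectral sequence for $\wK_*(D_k)$, graded by the parity of the total
degree. It starts from the finite group $\wH_*(D_k;\Z)$, and its
differentials reverse parity. The ratio of the orders of the even and odd
parts is thus the same on every page. Hence $\wK_*(D_k)$ is finite, and by
Lemma \ref{count},
\begin{equation}\label{ratio}
\frac{|\wK_0(D_k)|}{|\wK_1(D_k)|}=\frac{k}{k-1}.
\end{equation}

Fix $p$, and write the $p$-primary part of $\wK_0(D_k)\oplus\wK_1(D_k)$ as
a sum of $c$ nonzero cyclic groups. Each of these has kernel and cokernel
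of order $p$ under multiplication by $p$. The universal coefficient
sequence therefore gives
\[
|\wK_0(D_k;\Z/p)|\cdot|\wK_1(D_k;\Z/p)|=p^{2c}.
\]
By \eqref{kmodp}, the left side equals $p^e$, where $e$ is the rank of the
reduced $K(1)$-homology of $D_k$ over $\F_p[v^{\pm1}]$. The spectral
sequence for $K(1)$ bounds $e$ by the dimension of the $Q$-homology of
$\wH_*(D_k;\F_p)$. So $e\le2$ by Lemma \ref{margolis}, and $c\le1$.

It follows that the $p$-primary parts of $\wK_0(D_k)$ and $\wK_1(D_k)$ are
cyclic, and that at least one of them is zero. Since this holds for every
$p$, the two groups are cyclic of coprime orders. The integers $k$ and
$k-1$ are also coprime, so \eqref{ratio} shows that the orders are $k$ and
$k-1$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge 2$ and $m=\lfloor n/2\rfloor$. Then
\[
K_0(C^*_r(B_n))\cong \Z\oplus\bigoplus_{k=2}^{m}\Z/k,
\qquad
K_1(C^*_r(B_n))\cong \Z\oplus\bigoplus_{k=2}^{m-1}\Z/k .
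\]
\end{theorem}

\begin{proof}
Corollary \ref{bc} and Theorem \ref{split} give
\[
K_i(C^*_r(B_n))\cong K_i(C_n)\cong\bigoplus_{k=0}^m\wK_i(D_k).
\]
The summand $D_0=S^0$ contributes $\Z$ to $K_0$, and Theorem \ref{summand}
accounts for the others.
\end{proof}

\begin{example}
The first values are as follows. The first two rows recover the
calculations for $n=3$ and $n=4$ in \cite{ABG,LOS}.
\[
\begin{array}{c|l|l}
n & K_0(C^*_r(B_n)) & K_1(C^*_r(B_n))\\ \hline
2,3 & \Z & \Z\\
4,5 & \Z\oplus\Z/2 & \Z\\
6,7 & \Z\oplus\Z/6 & \Z\oplus\Z/2\\
8,9 & \Z\oplus\Z/2\oplus\Z/12 & \Z\oplus\Z/6\\
10,11 & \Z\oplus\Z/2\oplus\Z/60 & \Z\oplus\Z/2\oplus\Z/12
\end{array}
\]
For $n=8$ the groups $H_4(B_8;\Z)$ and $H_6(B_8;\Z)$ each contain a summand
$\Z/2$ coming from $D_4$. These combine to give the first element of order
$4$ in $K_0$.
\end{example}

\begin{corollary}
The torsion subgroup of $K_0(C^*_r(B_n))$ has order $\lfloor n/2\rfloor!$.
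In particular, the Morita equivalence class of $C^*_r(B_n)$ determines
$\lfloor n/2\rfloor$ for $n\ge2$.
\end{corollary}

\section{Surgery groups}

Let $\bL$ be the $4$-periodic quadratic $L$-theory spectrum of $\Z$. Its
homotopy groups are $\Z,0,\Z/2,0$ in degrees $0,1,2,3$. Its localizations
are described by the following result.

\begin{theorem}\label{tw}\cite{TW}
There are equivalences of spectra
\[
\bL[\tfrac12]\simeq KO[\tfrac12],\qquad
\bL_{(2)}\simeq\bigvee_{i\in\Z}\bigl(\Sigma^{4i}H\Z_{(2)}\vee
\Sigma^{4i+2}H\F_2\bigr).
\]
\end{theorem}

We therefore need to locate the odd torsion of Theorem \ref{summand} in
real $K$-homology.

\begin{lemma}\label{real}
Let $k\ge2$. The group $\wKO_j(D_k)[\frac12]$ is $\Z/k'$ for
$j\equiv0\pmod4$, is $\Z/(k-1)'$ for $j\equiv1\pmod 4$, and vanishes
otherwise.
\end{lemma}

\begin{proof}
Localize at an odd prime $p$. Then $KO$ is $4$-periodic and
$KU\simeq KO\vee\Sigma^2KO$. Thus, for the space $D_k$,
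\[
\wK_0\cong\wKO_0\oplus\wKO_2,\qquad \wK_1\cong\wKO_1\oplus\wKO_3 .
\]
By Theorem \ref{summand}, it is enough to prove that $\wKO_2=0$ when
$p\mid k$, and that $\wKO_3=0$ when $p\mid k-1$.

The spectrum $KO/p$ is a wedge of copies of $K(1)$ suspended by multiples
of $4$, and $4$ divides $2p-2$. So $\wKO_j(D_k;\Z/p)$ vanishes unless the
$Q$-homology of $\wH_*(D_k;\F_p)$ is nonzero in some degree congruent to
$j$ modulo $4$. By Lemma \ref{margolis}, it vanishes for $j=2$ when
$p\mid k$, and for $j=3$ when $p\mid k-1$. Finally, $\wKO_j(D_k)$ is a
finite $p$-group whose reduction mod $p$ embeds in $\wKO_j(D_k;\Z/p)$.
\end{proof}

\begin{theorem}\label{surgery}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. For every decoration,
\[
L_j(\Z B_n)\cong
\begin{cases}
\Z\oplus(\Z/2)^{r_0(n)}\oplus\bigoplus_{k=2}^{m}\Z/k', & j\equiv0\pmod 4,\\[2pt]
\Z\oplus(\Z/2)^{r_1(n)}\oplus\bigoplus_{k=2}^{m-1}\Z/k', & j\equiv1\pmod 4,\\[2pt]
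(\Z/2)^{r_j(n)+1}, & j\equiv2,3\pmod 4.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $X=\bigvee_{k=2}^mD_k$. Remark \ref{fj} and Theorem \ref{split} give
\[
L_j(\Z B_n)\cong H_j(C_n;\bL)\cong\pi_j\bL\oplus\pi_{j-1}\bL\oplus
\wH_j(X;\bL).
\]
The first two summands together are $\Z,\Z,\Z/2,\Z/2$ for $j=0,1,2,3$. The
third is finite by Lemma \ref{elementary}. Its odd part is given by Theorem
\ref{tw} and Lemma \ref{real}.

For the $2$-primary part, observe that the monomials of weight $k$ in
$\F_2[u_0,u_1,\dots]$ correspond to the partitions $\lambda$ of $k$ into
powers of $2$. The monomial corresponding to $\lambda$ has degree
$2k-\ell(\lambda)$. Comparing \eqref{tdef} with \eqref{uct}, we find that
$\wH_i(X;\Z_{(2)})\cong(\Z/2)^{t_i(n)}$ and that $\wH_i(X;\F_2)$ has
dimension $t_i(n)+t_{i-1}(n)$. By Theorem \ref{tw},
\[
\wH_j(X;\bL)_{(2)}\cong\bigoplus_{i\equiv j}\wH_i(X;\Z_{(2)})\ \oplus
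\bigoplus_{i\equiv j-2}\wH_i(X;\F_2),
\]
with congruences modulo $4$. This is an elementary abelian $2$-group. Its
rank is the sum of the $t_i(n)$ with $i\equiv j$, $j-2$ or $j-3$, which is
$r_j(n)$.
\end{proof}

\begin{example}
For $n=8$ we have $\sum t_i(8)z^i=z^2+z^3+z^4+z^6$. Hence
\[
L_0(\Z B_8)\cong L_1(\Z B_8)\cong\Z\oplus(\Z/2)^3\oplus\Z/3,
\]
while $L_2(\Z B_8)\cong(\Z/2)^5$ and $L_3(\Z B_8)\cong(\Z/2)^3$.
\end{example}

\section{Other examples}

Let $M_s$ be the plane with $s$ points removed, and let
$B_n(M_s)=\pi_1C_n(M_s)$. The Fadell--Neuwirth fibration \cite{FN} shows
that $C_n(M_s)$ is aspherical and that $B_n(M_s)$ embeds in $B_{n+s}$. For
$s=1$ this is the Artin group of type $\mathsf B_n$, and for $s=2$ it is
the affine Artin group of type $\widetilde{\mathsf C}_n$ \cite{Al}. These
groups reduce to the classical ones by a standard cofibration argument.

\begin{lemma}\label{puncture}
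For $s,n\ge1$ there is a stable equivalence
\[
C_n(M_s)_+\simeq C_n(M_{s-1})_+\vee\Sigma\bigl(C_{n-1}(M_s)_+\bigr).
\]
\end{lemma}

\begin{proof}
Write $M_s=M_{s-1}\setminus\{x\}$. The configurations containing $x$ form a
closed submanifold of $C_n(M_{s-1})$, which is a copy of $C_{n-1}(M_s)$.
Its normal bundle is the trivial plane bundle, and its complement is
$C_n(M_s)$. This gives a cofibration sequence
\[
C_n(M_s)_+\to C_n(M_{s-1})_+\to\Sigma^2\bigl(C_{n-1}(M_s)_+\bigr).
\]
Choose a closed ray in $M_{s-1}$ from $x$ to infinity. The identity of
$M_{s-1}$ is isotopic, through embeddings, to an embedding that misses this
ray. So the first map has a right homotopy inverse, and the sequence splits
stably.
\end{proof}

\begin{theorem}\label{planar}
Let $s\ge1$ and $b_j=\binom{j+s-1}{j}$. Then
\begin{align*}
K_i\bigl(C^*_r(B_n(M_s))\bigr)&\cong
\bigoplus_{j=0}^nK_{i-j}\bigl(C^*_r(B_{n-j})\bigr)^{b_j},\\
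L_i\bigl(\Z B_n(M_s)\bigr)&\cong\bigoplus_{j=0}^nL_{i-j}(\Z B_{n-j})^{b_j},
\end{align*}
where $B_0$ and $B_1$ are trivial.
\end{theorem}

\begin{proof}
Apply Lemma \ref{puncture} repeatedly. We find that $C_n(M_s)_+$ is stably
a wedge of copies of the spaces $\Sigma^j((C_{n-j})_+)$. The number of
copies is the coefficient of $t^j$ in $(1-t)^{-s}$, which is $b_j$. Now use
Corollary \ref{bc} and Remark \ref{fj}.
\end{proof}

\begin{corollary}
Let $A$ be the Artin group of type $\mathsf B_n$, with $n\ge2$. Then
\[
K_1(C^*_r(A))\cong\Z^n\oplus\bigoplus_{2\le k<n/2}(\Z/k)^{n-2k}.
\]
The group $K_0(C^*_r(A))$ is isomorphic to this group if $n$ is odd, and
has one further summand $\Z/(n/2)$ if $n$ is even.
\end{corollary}

\begin{proof}
Here every $b_j$ is $1$, so $K_i(C^*_r(A))$ is the sum of the groups
$\wK_{i-j}(D_k)$ with $j,k\ge0$ and $j+2k\le n$. Fix $k\ge0$ and put
$a=n-2k$. Recall that $\Z/0=\Z$. The space $D_k$ contributes a copy of
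$\Z/k$ in each of the degrees $0,\dots,a$, and $D_{k+1}$ contributes a copy
in each of the degrees $1,\dots,a-1$. If $a\ge1$, this gives $a$ copies of
each parity. If $a=0$, it gives a single copy in even degree.
\end{proof}

\begin{remark}
Our arguments do not compute the $2$-primary part of the $K$-theory of the
real $C^*$-algebra of $B_n$. Nor do they apply as they stand to surfaces of
positive genus, where the intersection form enters the homology of the
configuration spaces.
\end{remark}

\section{Appendix}

Let $\Gamma$ be a countable discrete group, and let $\underline E\Gamma$ be
its classifying space for proper actions. The group $\Gamma$ satisfies the
\emph{Baum--Connes conjecture with coefficients} if the assembly map
\[
K^\Gamma_*(\underline E\Gamma;\mathcal A)\to K_*(\mathcal A\rtimes_r\Gamma)
\]
is an isomorphism for every separable $\Gamma$-$C^*$-algebra $\mathcal A$.
If $\Gamma$ is torsion-free and $\mathcal A=\C$, this map takes the form
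$K_*(B\Gamma)\to K_*(C^*_r(\Gamma))$.

The \emph{Farrell--Jones conjectures} assert that the algebraic $K$-theory
and the $L^{\langle-\infty\rangle}$-theory of $\Z\Gamma$ are assembled in
the same manner from the virtually cyclic subgroups of $\Gamma$. Their
fibered versions pass to subgroups. When $\Gamma$ is torsion-free, the
conjecture in $K$-theory implies that $Wh(\Gamma)$,
$\widetilde K_0(\Z\Gamma)$ and the negative $K$-groups of $\Z\Gamma$
vanish, so that all decorations in $L$-theory agree. The conjecture in
$L$-theory then says that $H_*(B\Gamma;\bL)\to L_*(\Z\Gamma)$ is an
isomorphism. See \cite{LR} for these statements.

\begin{remark}\label{fj}
The fibered conjectures in $K$- and $L$-theory hold for $B_n$ by \cite{JS}.
Hence $L_*(\Z\Gamma)\cong H_*(B\Gamma;\bL)$ for every subgroup $\Gamma$ of
$B_n$ and every decoration. Throughout this paper, the involution on
$\Z\Gamma$ is the one with trivial orientation character.
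\end{remark}

\end{document}
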